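\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Convergence Rates for Hierarchical Gibbs Samplers with Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the rate of convergence of the Gibbs sampler for a hierarchy of any depth $n$ with Student errors, for all data and any number $\alpha$ of degrees of freedom. For $\alpha<2$ the relaxation time is always of order $n^2$. For $\alpha>2$ it is of order $n^2$ when the data agree with the prior or contradict it strongly, but it is polynomially larger in between. The sampler is uniformly ergodic, and its worst total variation mixing time is $n^{\max\{2,1+\alpha/2\}}$ up to logarithms. For non-convex error potentials with Gaussian tails, we show that there is no such slowdown and that cutoff occurs.
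\end{abstract}

\noindent\emph{Key words and phrases:} Convergence Rate, Hierarchical Gibbs Sampler, Student Distribution, Spectral Gap, Metastability, Cutoff

\section{Introduction}

The output of a Markov chain Monte Carlo algorithm is useful only once the chain is close to equilibrium, so one wants to know how long this takes. For hierarchical Bayesian models the usual algorithm is the Gibbs sampler. The natural question is how its speed depends on the number of levels, on the laws that link the levels, and on the data. Jovanovski and Madras \cite{JM} gave explicit bounds for a gamma hierarchy with three or four unknown levels. We treat every depth, for the links that are standard in robust inference.

Our scenario is the following. A number $y_n=b$ is given. For $k=n,\ldots,1$ we set $y_{k-1}=y_k-\eta_k$, where the errors $\eta_k$ are independent with density $p$. Only $y_0=x$ is observed. The posterior distribution $\pi$ of the remaining levels has density
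\[
\pi(y_1,\ldots,y_{n-1})\;\propto\;\prod_{k=1}^n p(y_k-y_{k-1}).
\]
Equivalently, the increments $\eta_k$ are i.i.d.\ and conditioned to have sum $s:=b-x$. The number $s$ measures the conflict between the data and the prior. Except in Theorem \ref{thm:light} and its proof, $p$ is the Student density with $\alpha>0$ degrees of freedom, scaled as
\[
p(t)\;\propto\;(1+t^2)^{-(1+\alpha)/2}.
\]

Sharp results for deep hierarchies have so far relied on log-concavity. Zanella and Roberts \cite{ZR} analysed Gaussian multilevel models. Caputo, Labb\'e and Lacoin \cite{CLL} studied the random scan sampler for the measure above when $-\log p$ is convex and of polynomial growth. They showed that its spectral gap is $1-\cos(\pi/n)$ for all data, and that it has cutoff. Like \cite{JM}, they use monotone coupling, and they point out that even perturbations of a convex potential are beyond their method. The general bounds of \cite{ALZ,GDK} assume log-concavity or a functional inequality that fails for polynomial tails. For heavy tails, Papaspiliopoulos and Roberts \cite{PR} showed that the tails decide whether a sampler with two unknown levels is uniformly ergodic, geometrically ergodic or neither. Their results are qualitative and do not concern the depth.

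We find that the universal behaviour of the log-concave case breaks down. With Student errors of finite variance, a moderate conflict between data and prior slows the sampler by a power of $n$, and this power grows without bound as $\alpha\to\infty$.

\subsection{The problem}

As in \cite{JM}, one step of our sampler updates all the odd coordinates and then all the even ones. We call each of these two operations a half-step. We assume that $n\geq3$ and, by symmetry, that $s\geq0$.

\underline{Notation}: The positive constants $c$ and $C$ depend only on $p$ and may change from line to line. The norm $\|\cdot\|$ is that of $L^2(\pi)$, and $\Ent f=\pi(f\log f)$ for a probability density $f$.

Let $E_k$ be the conditional expectation given every coordinate except $y_k$. It resamples $(\eta_k,\eta_{k+1})$ given their sum, and it commutes with $E_j$ unless $j=k\pm1$. Let $E_o$ and $E_e$ be the products of the $E_k$ over odd and over even $k$. Let $r$ be the squared norm of $E_oE_e$ on functions of mean zero. The even coordinates form a reversible Markov chain, and $r$ is its exact geometric rate of convergence in $L^2$. We define
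\[
\trel:=\frac1{1-r},\qquad
\tmix:=\min\Big\{t:\sup_y d_{TV}\big(P^t(y,\cdot),\pi\big)\leq\tfrac14\Big\},
\]
where $P$ is the kernel of one step and $d_{TV}$ is total variation distance.

Put $\cE(f)=\sum_k\|f-E_kf\|^2$, and let $\gamma$ be the smallest constant such that $\Var_\pi f\leq\gamma\,\cE(f)$ for all $f$. The next lemma is a version of the detectability lemma \cite{AAV}. It shows that estimating $\gamma$ suffices, so that Theorem \ref{thm:rate} also holds for the random scan in which each site is updated at rate one.

\begin{lem}\label{lem:scan}
We have $\gamma/2\leq\trel\leq1+2\gamma$. If $f=E_ef$ and $g=E_of$, or vice versa, then $\cE(g)\leq2\|f-g\|^2$. If moreover $f$ is a probability density, then $\cE(\sqrt g)\leq8(\Ent f-\Ent g)$.
\end{lem}

\begin{proof}
For odd $j$ let $f_j=E_jE_{j-2}\cdots E_1f$, where $f_{-1}=f$ and $E_n=I$. Let $k$ be even. Then $E_kf_{k-3}=f_{k-3}$, and $g$ is obtained from $f_{k+1}$ by projections that commute with $E_k$. Hence $\|g-E_kg\|\leq\|f_{k+1}-f_{k-3}\|$. The differences $f_j-f_{j-2}$ are orthogonal, so summing over $k$ gives $\cE(g)\leq2\|f-g\|^2$.

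The Hellinger distance $d(f,f')=\|\sqrt f-\sqrt{f'}\|$ is also contracted by conditional expectations, and its square is at most the relative entropy. Therefore
\[
\|\sqrt g-E_k\sqrt g\|^2\leq d(g,E_kg)^2\leq4\,d(f_{k-3},f_{k+1})^2\leq4(\Ent f_{k-3}-\Ent f_{k+1}),
\]
and we sum over $k$ again.

Since $\|f\|^2=\|g\|^2+\|f-g\|^2$, we have for any $\Gamma$
\begin{equation}\label{eq:Gamma}
\Var_\pi g\leq\Gamma\|f-g\|^2\ \text{ for all bounded }f=E_ef\quad\Longrightarrow\quad\trel\leq1+\Gamma.
\end{equation}
This gives $\trel\leq1+2\gamma$. Conversely, $E_o+E_e$ has norm $1+\sqrt r$ on functions of mean zero. So every $f$ satisfies $\cE(f)\geq\|f-E_of\|^2+\|f-E_ef\|^2\geq(1-\sqrt r)\Var_\pi f$.
\end{proof}

Our main results follow. For $\alpha>2$ define
\[
T(n,s):=n^2+\min\Big\{n^2e^{(\alpha-2)s^2/(2n)},\ \frac{n^{\alpha+3}}{s^{\alpha+4}}\Big\}.
\]

\begin{thm}\label{thm:rate}
For all $n$ and $s$ we have $\trel\geq cn^2$, and the following hold.
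\begin{enumerate}
\item If $\alpha<2$ then $\trel\leq Cn^2$. If $\alpha=2$ then $\trel\leq Cn^2\log n$.
\item If $\alpha>2$ then
\[
c\,T(n,s)(\log n)^{-C}\;\leq\;\trel\;\leq\;C\,T(n,s)\log n.
\]
The factor $\log n$ on the right can be omitted unless $n<s^2<n\log n$.
\end{enumerate}
\end{thm}

For $\alpha>2$ there are therefore four regimes. The first and last are determined up to constants, and the other two up to logarithms.

\medskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
Data & Relaxation time\\
\hline
$s\leq\sqrt n$ & $n^2$\\
$s^2=\beta n\log n$, \ $0<\beta\leq1$ & $n^{2+\beta(\alpha-2)/2}$\\
$s=n^\beta$, \ $\frac12<\beta<\frac{\alpha+1}{\alpha+4}$ & $n^{\alpha+3-\beta(\alpha+4)}$\\
$s\geq n^{(\alpha+1)/(\alpha+4)}$ & $n^2$\\
\hline
\end{tabular}
\end{center}
\medskip

Next we allow an arbitrary starting point. Let $a_k$ equal $k^{1/\alpha}$, $\sqrt{k\log(k+1)}$ or $\sqrt k$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$.

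\begin{thm}\label{thm:mix}
For all $n$ and $s$ we have $c\,\trel\leq\tmix\leq Cna_n^\alpha(\log n)^2$. In particular the sampler is uniformly ergodic, uniformly in the data.
\end{thm}

Taking $s^2=n\log n$ in Theorem \ref{thm:rate} gives the following.

\begin{cor}
For every $\alpha>0$, $\sup_s\tmix$ equals $n^{\max\{2,\,1+\alpha/2\}}$ up to powers of $\log n$.
\end{cor}

For $\alpha\leq2$ the two bounds of Theorem \ref{thm:mix} agree up to logarithms for all data. For $\alpha>2$ they agree for the worst data, and we do not determine $\tmix$ for the other values of $s$.

Our last result shows that the slowdown comes from the tails and not from the failure of convexity. It covers every finite mixture of normal densities, and it establishes cutoff for a class of potentials left open in \cite{CLL}. Let $\bar y_k=x+ks/n$.

\begin{thm}\label{thm:light}
Let $p=e^{-U}$, where $U\in C^2(\mathbb R)$, $\sup|U''|<\infty$ and $\liminf_{|t|\to\infty}U''(t)>0$. Fix $\varepsilon\in(0,1)$. Uniformly in the data, the number of steps needed to come within total variation distance $\varepsilon$ of $\pi$, from the worst starting point with $\max_k|y_k-\bar y_k|\leq n$, is
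\[
\frac{n^2\log n}{2\pi^2}+O(n^2\log\log n).
\]
\end{thm}

\subsection{Outline of our proof}

A large sum of heavy-tailed variables can be shared among all the terms or carried by a single one. This dichotomy is classical \cite{Nag}. It is familiar from zero-range condensation \cite{AGL}, where it is associated with metastability \cite{CG}. In our sampler a large increment moves like a random walk. It absorbs the increments that it meets and leaves nearly fresh samples of $p$ behind.

After the estimates of Section \ref{sec:tails}, we turn this picture in Section \ref{sec:carrier} into a system of canonical paths, in the sense of \cite{DS}. A ``carrier'' crosses the hierarchy once and replaces each increment by an independent one. This already gives the worst-case rate. In Section \ref{sec:conflict} we use the cycle lemma to choose where the carrier starts, which gives the rate for large $s$. For small $s$ we combine the paths with a Poincar\'e inequality in latent variables (Section \ref{sec:agree}).

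Section \ref{sec:lower} identifies the bottleneck. To leave the state in which $s$ is shared, the sampler must build an increment of size $R=n/s$. Such increments have density $R^{-\alpha}$, and they draw their mass from $R^2$ sites, which takes time $R^4$. The waiting time is thus $R^{\alpha+4}/n$. Sections \ref{sec:start} and \ref{sec:light} prove Theorems \ref{thm:mix} and \ref{thm:light}.

\section{Latent variances}\label{sec:tails}

Write $\PP$ and $\EE$ for the prior, under which the $\eta_i$ are independent. The Student law is a scale mixture: given $v_i$, the error $\eta_i$ is $N(0,v_i)$, and $1/(2v_i)\sim\Gamma(\alpha/2,1)$. Thus $\PP(v_i>u)$ is of order $u^{-\alpha/2}$. For $\alpha>2$ we put $\sigma^2:=\EE v_i=1/(\alpha-2)$.

Let $S_k=\eta_1+\cdots+\eta_k$ and $V_k=v_1+\cdots+v_k$, and let $\varphi_v$ be the $N(0,v)$ density. The density of $S_k$ is $p_k(t)=\EE\varphi_{V_k}(t)$. We also write $\pi$ for the joint law of $(v,\eta)$ given $S_n=s$.

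The local limit theorem gives $p_k(0)\leq C/a_k$, and so
\begin{equation}\label{eq:small}
\EE[\varphi_{V_k}(t);\,V_k\leq u_0]\leq Ca_k^{-1}e^{-t^2/(2u_0)}.
\end{equation}
Suppose that an event $H$, determined by the $v_i$, satisfies $\PP(H,\,V_k\geq u)\leq Bu^{-\alpha/2}$ for all $u\geq u_0$. Summing over dyadic ranges of $V_k$ gives
\begin{equation}\label{eq:large}
\EE[\varphi_{V_k}(t);\,H,\,V_k\geq u_0]\leq CB(\sqrt{u_0}+|t|)^{-1-\alpha}.
\end{equation}

We shall use the Fuk--Nagaev inequalities \cite[Section 1]{Nag} in the following form. Let the $X_i$ be i.i.d.\ and centred, with $q$th absolute moment bounded by a constant, where $q>1$. For each $m$ there is a $\rho$ such that
\begin{equation}\label{eq:FN}
\mathrm{Prob}\Big(\sum_{i\leq k}X_i\geq u,\ \max_{i\leq k}X_i\leq u/\rho\Big)\leq C_m(k/u^q)^m+e^{-cu^2/k}.
\end{equation}
The last term can be omitted if $q\leq2$.

\begin{lem}\label{lem:tails}
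\textup{(a)} We have $p_k(t)\leq Ca_k^\alpha(a_k+|t|)^{-1-\alpha}$ and $\PP(\max_{j\leq k}|S_j|\geq ua_k)\leq Cu^{-\alpha}$.

\noindent If $\alpha>2$, then the following also hold.

\textup{(b)} There is a $\rho$ such that, for $u\geq\sigma^2k/\log(k+2)$,
\[
\PP\big(V_k\geq\sigma^2k+u,\ \max_{i\leq k}v_i\leq u/\rho\big)\leq Cu^{-\alpha/2},\qquad
\PP(V_k\geq\sigma^2k+u)\leq Cku^{-\alpha/2}.
\]

\textup{(c)} For $0<\kappa<1$, $\PP(V_k\leq(1-\kappa)\sigma^2k)\leq\exp(-c\kappa^Ck)$.

\textup{(d)} For $s\geq\sqrt n$, $p_n(s)\leq Cn^{-1/2}e^{-s^2/(2\sigma^2n)}+Cnp(s)(\log n)^{\alpha/2}$.
\end{lem}

\begin{proof}
For $\alpha>2$ fix $1<q<\min\{2,\alpha/2\}$. Part (b) follows from (\ref{eq:FN}) and a union bound. Part (c) is Chernoff's bound, using $\EE e^{-\lambda v_1}\leq\exp(-\lambda\sigma^2+C\lambda^q)$.

For (a), note that $\PP(V_k\geq u)\leq Ca_k^\alpha u^{-\alpha/2}$. This follows from (b) if $\alpha>2$, and from $\PP(V_k\geq u)\leq k\EE\min\{1,v_1/u\}$ if $\alpha<2$. If $\alpha=2$, it follows from Chebyshev's inequality after truncation at $u$. Now use (\ref{eq:small}) and (\ref{eq:large}) with $u_0=a_k^2$, and then L\'evy's maximal inequality.

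For (d), take $u_0=(1+1/\log n)\sigma^2n$. By (b), (\ref{eq:large}) applies with $B=Cn(\log n)^{\alpha/2}$. The bound (\ref{eq:small}) is at most the first term in (d) if $s^2\leq C_0n\log n$. Otherwise it is at most the second term, provided that $C_0$ is large.
\end{proof}

\section{The carrier path}\label{sec:carrier}

In this section and the next, we list the increments in the cyclic order $\eta_1,\eta_3,\eta_5,\ldots,\eta_6,\eta_4,\eta_2$ and renumber them $1,\ldots,n$ modulo $n$. The same applies to the $v_i$. By exchangeability, $\pi$ is unchanged. Let $E_k^\circ$ resample the pair $(k,k+1)$ of this cycle given its sum, and put $\Delta_k=f-E_k^\circ f$. Let $\bar f$ be the average of $f$ over all permutations of the increments.

\begin{lem}\label{lem:exch}
We have $\sum_{k=1}^n\|\Delta_k\|^2\leq C\cE(f)$ and $\|f-\bar f\|^2\leq Cn^2\cE(f)$.
\end{lem}

\begin{proof}
In the original numbering, let $\tau_k$ exchange $\eta_k$ and $\eta_{k+1}$. Since $\tau_kE_k=E_k$, we have $\|f-\tau_kf\|\leq2\|f-E_kf\|$. Neighbours on the cycle are at distance at most 2 in the original order. The pair $(k,k+2)$ is resampled by $\tau_{k+1}E_k\tau_{k+1}$, and
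\[
\|f-\tau_{k+1}E_k\tau_{k+1}f\|\leq\|f-E_kf\|+\|f-\tau_{k+1}f\|.
\]
This proves the first claim. The second follows from the Poincar\'e inequality for adjacent transpositions \cite{DSC,Wil}, namely $\|f-\bar f\|^2\leq Cn^2\sum_k\|f-\tau_kf\|^2$.
\end{proof}

Let $(v,\eta)\sim\pi$, and let $\xi_1,\ldots,\xi_{n-1}$ be independent samples of $p$ with partial sums $\Xi_k$. We write $\mathbf E$ for the joint expectation. The \emph{carrier path} is
\[
Z_k:=(\xi_1,\ldots,\xi_{k-1},\,S_k-\Xi_{k-1},\,\eta_{k+1},\ldots,\eta_n),\qquad k=1,\ldots,n.
\]
It starts at $Z_1=\eta$, and its endpoint $Z_n$ does not depend on $\eta$. Define
\[
K:=\min\{n,\max\{1,(n/s)^2\}\},\qquad
\Lambda_k:=\min\{n/k,\ \max\{k/K,K/k\}\}^{1/2}.
\]
Let $G$ be the event that $|\Xi_{k-1}|\leq A_0a_k\Lambda_k^{1/(1+\alpha)}$ for all $k\leq n$ and, if $\alpha>2$, that $\sum\xi_i^2\leq A_0n$. The sum of $\Lambda_k^{-\alpha/(1+\alpha)}$ over dyadic $k\leq n$ is bounded. So by Lemma \ref{lem:tails}(a) we can fix $A_0=A_0(\alpha)$ such that $G$ has probability at least $1/2$. Put
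\[
m_f:=\mathbf E[\bar f(Z_n)\mid G].
\]

\begin{lem}\label{lem:carrier}
For $k=1,\ldots,n$, let $w_k\geq0$ be a function of $(v_i,\eta_i)_{i\leq k}$, and suppose that $w:=w_n\leq w_k$. Define $h_k$ and $M_k$ by
\[
h_k(t)\,dt=\EE[w_k;\,S_k\in dt],\qquad M_k=\Lambda_k\sup_t\,(a_k+|t|)^{1+\alpha}h_k(t).
\]
\textup{(a)} We have $\mathbf E[w\one_G(f(\eta)-f(Z_n))^2]\leq C\big(\sum_kM_k\big)\cE(f)$.

\noindent\textup{(b)} Let $\alpha>2$, and let $\tilde w$ be the sum of $w$ over the $n$ rotations of $(v,\eta)$. Then
\[
\pi[\tilde w(f-m_f)^2]\leq C\Big\{\Big(\sum_k\sqrt{M_k}\Big)^2+n^2M_n\Big\}\cE(f).
\]
\end{lem}

\begin{proof}
Use the coordinates $\xi_1,\ldots,\xi_{k-1},\eta_{k+1},\ldots,\eta_n$ for $Z_k$. These determine $t=S_k$. Let $\Pi$ be the product of $p$ over these coordinates, divided by $p_n(s)$. The law of $Z_k$, weighted by $w$, has density at most $h_k(t)\Pi$, whereas $\pi$ has density $p(t-\Xi_{k-1})\Pi$. On $G$ the ratio is at most $CM_k$.

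The states $Z_k$ and $Z_{k+1}$ differ only in the pair $(k,k+1)$. Hence
\[
f(Z_k)-f(Z_{k+1})=\Delta_k(Z_k)-\Delta_k(Z_{k+1}),
\]
and Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\mathbf E[w\one_G(f(\eta)-f(Z_n))^2]^{1/2}\leq C\sum_{k<n}\big(\sqrt{M_k}+\sqrt{M_{k+1}}\big)\|\Delta_k\|.
\end{equation}
Part (a) follows from the Cauchy--Schwarz inequality and Lemma \ref{lem:exch}.

For (b), rotate the construction by $j$, and call the resulting weight and endpoint $w^j$ and $Z^j$. Then (\ref{eq:mink}) holds with $\Delta_{j+k}$ in place of $\Delta_k$. Young's convolution inequality gives
\[
\sum_j\mathbf E[w^j\one_G(f(\eta)-f(Z^j))^2]\leq C\Big(\sum_k\sqrt{M_k}\Big)^2\cE(f).
\]
On $G$, the law of $Z^j$ has density $p_n(s)/p(\eta_i)$ with respect to $\pi$, where $i$ is the last site visited. It lives on the set where $\sum_i(1+\eta_i^2)\leq C(\sqrt n+s)^2$, and on this set $\sum_i1/p(\eta_i)\leq C(\sqrt n+s)^{1+\alpha}$. Moreover $w^j$ is independent of $\xi$, and $\pi(w^j)p_n(s)=h_n(s)$. Therefore
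\[
\sum_j\mathbf E[w^j\one_G(f-\bar f)^2(Z^j)]\leq CM_n\|f-\bar f\|^2\leq Cn^2M_n\cE(f).
\]
Finally, $\bar f(Z^j)=\bar f(Z_n)$ for every $j$. Combine the two estimates, and apply Jensen's inequality to the average over $\xi$ given $G$.
\end{proof}

\begin{cor}\label{cor:universal}
For all $\alpha$, $n$ and $s$ we have $\gamma\leq Cna_n^\alpha$.
\end{cor}

\begin{proof}
Take $w_k=1$. By Lemma \ref{lem:tails}(a), $M_k\leq C(n/k)^{1/2}a_k^\alpha$. Since $Z_n$ and $G$ are independent of $\eta$, we have $\Var_\pi f\leq\mathbf E[(f(\eta)-f(Z_n))^2\mid G]$. Now apply Lemma \ref{lem:carrier}(a).
\end{proof}

\section{Data in conflict with the prior}\label{sec:conflict}

Throughout this section and the next, $\alpha>2$. We need the following form of the cycle lemma (cf.\ \cite{Tak}).

\begin{lem}\label{lem:cycle}
Let $x_1,\ldots,x_k$ be real numbers with sum $X$. The sum of $\min_{j\leq k}(x_1+\cdots+x_j)_+$ over the $k$ rotations equals $X_+$. If $X\geq0$, then some rotation has all of its partial sums nonnegative.
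\end{lem}

\begin{proof}
For the second claim, start after a minimum of the partial sums. The first claim is trivial if $X\leq0$. Otherwise extend the sequence periodically, with partial sums $X_j$, and let $m_j=\inf_{i\geq j}X_i$. Then $m_{j+1}-m_j=\min_{1\leq i\leq k}(X_{j+i}-X_j)_+$ and $m_k-m_0=X$.
\end{proof}

Put $\kappa=1/\log n$ and $V=V_n$, and define
\[
B_+:=\{V\geq2\sigma^2n\},\qquad B_-:=\{V\leq(1-\kappa)\sigma^2n\}.
\]
On these two sets the sampler is fast, whatever the data.

\begin{lem}\label{lem:B}
For all $s$, we have $\pi[\one_{B_+}(f-m_f)^2]\leq Cn^2\cE(f)$ and $\pi[\one_{B_-}(f-m_f)^2]\leq Cn\,\cE(f)$.
\end{lem}

\begin{proof}
Let $w_k$ be the indicator that $V_j\geq2\sigma^2j$ for all $j\leq k$, with $w_0=1$. Lemma \ref{lem:cycle} gives $\tilde w\geq\one_{B_+}$. The walk $V_j-2\sigma^2j$ has negative drift, so it becomes negative after a time of finite mean. That is, $\sum_j\EE w_j<\infty$.

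Let $u\geq2\sigma^2k$. We distinguish whether or not some $v_j$ exceeds $u/(2\rho)$. By Lemma \ref{lem:tails}(b),
\[
\PP(w_k=1,\,V_k\geq u)\leq\sum_{j\leq k}\EE w_{j-1}\,\PP\big(v_j>u/(2\rho)\big)+Cu^{-\alpha/2}\leq Cu^{-\alpha/2}.
\]
Now (\ref{eq:large}) gives $h_k(t)\leq C(\sqrt k+|t|)^{-1-\alpha}$. So $M_k\leq C(n/k)^{1/2}$, and Lemma \ref{lem:carrier}(b) proves the first claim.

For the second claim, let $w_k$ be the indicator that $V_j\leq(1-\kappa)\sigma^2j$ for all $j\leq k$. Then $\tilde w\geq\one_{B_-}$. Since $\EE V_k^{-1}\leq\EE v_1^{-1}<\infty$, the Cauchy--Schwarz inequality and Lemma \ref{lem:tails}(c) give
\begin{equation}\label{eq:low}
\EE[\varphi_{V_k}(t);\,V_k\leq(1-\kappa)\sigma^2k]\leq C\exp\big(-c\kappa^Ck-t^2/(2\sigma^2k)\big).
\end{equation}
Hence $M_k\leq Cn^{1/2}k^{\alpha/2}\exp(-c\kappa^Ck)$. The expression in braces in Lemma \ref{lem:carrier}(b) is then at most $Cn^{1/2}(\log n)^C$.
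\end{proof}

\begin{lem}\label{lem:conflict}
If $s\geq\sqrt n$, then $\gamma\leq C(n^2+n^{\alpha+3}/s^{\alpha+4})$.
\end{lem}

\begin{proof}
It remains to treat the complement of $B_+$. Put $\epsilon=s/(2n)$, so that $\epsilon^2\geq1/(4K)$, and take
\[
w_k=\frac2s\,\min_{j\leq k}(S_j-\epsilon j)_+\,\one\{V_k<2\sigma^2n\}.
\]
By Lemma \ref{lem:cycle}, $\tilde w=1-\one_{B_+}$ when $S_n=s$. The same lemma and exchangeability give
\[
h_k(t)=\frac{2(t-\epsilon k)_+}{sk}\,\EE[\varphi_{V_k}(t);\,V_k<2\sigma^2n].
\]
We split the expectation at $V_k=2\sigma^2k$. On the lower part we use (\ref{eq:small}). On the upper part we use $\varphi_{V_k}(t)\leq e^{-ct^2/n}\varphi_{V_k}(t/\sqrt2)$, Lemma \ref{lem:tails}(b) and (\ref{eq:large}). The expectation is thus at most
\[
Ck^{-1/2}e^{-ct^2/k}+Ck(\sqrt k+|t|)^{-1-\alpha}e^{-ct^2/n}.
\]
Only $t\geq\epsilon k$ matters, and $(t/s)e^{-ct^2/n}\leq C$ because $s\geq\sqrt n$. Therefore
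\[
M_k\leq\frac Cs\,k^{(\alpha-1)/2}\max\{k/K,K/k\}^{1/2}e^{-ck/K}+C(n/k)^{1/2}.
\]
It follows that $(\sum_k\sqrt{M_k})^2+n^2M_n\leq CK^{(\alpha+3)/2}/s+Cn^2$. Since $K\leq\max\{1,(n/s)^2\}$, Lemmas \ref{lem:carrier}(b) and \ref{lem:B} bound $\pi[(f-m_f)^2]$ as required.
\end{proof}

\section{Data in agreement with the prior}\label{sec:agree}

We return to the original order of the increments. The sets $B_\pm$ do not depend on the order, so Lemma \ref{lem:B} still applies.

\begin{lem}\label{lem:agree}
If $s^2\leq n\log n$, then $\trel\leq Cn(n+s^2)e^{s^2/(2\sigma^2n)}$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:universal} we may assume that $n$ is large. We verify (\ref{eq:Gamma}). Let $f=E_ef$ be bounded, and let $g=E_of$. For even $k$,
\[
\partial g/\partial y_k=\mathrm{Cov}_\pi\big(f,\ (\log p)'(\eta_k)-(\log p)'(\eta_{k+1})\ \big|\ \text{even coordinates}\big).
\]
The function $(\log p)'$ is bounded, and the odd coordinates are conditionally independent. Bessel's inequality and Lemma \ref{lem:scan} therefore give
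\begin{equation}\label{eq:smooth}
\pi|\nabla_yg|^2+\cE(g)\leq C\|f-g\|^2.
\end{equation}

\emph{Step 1: latent coordinates.} Let $Q$ be the product measure under which the $v_i$ have their prior law and the $z_i$ are standard normal. Put
\[
\lambda=\frac{s-\sum_j\sqrt{v_j}\,z_j}{V},\qquad\eta_i=\sqrt{v_i}\,z_i+v_i\lambda.
\]
Given $v$, the vector $\eta$ is the Gaussian bridge with sum $s$, and $\lambda\sim N(s/V,1/V)$ is independent of $\eta$. Thus $\pi=\omega Q$, where $\omega=\varphi_V(s)/p_n(s)$.

The law of $\log v_i$ is log-concave. So $Q$ satisfies a Poincar\'e inequality with constant $C$ for the gradient $\nabla$ in the variables $(\log v_i,z_i)$, by \cite{Bob} and tensorization. The derivative of $y_k$ in $z_i$ is $\sqrt{v_i}\,(\one_{k\geq i}-V_k/V)$. Its derivative in $\log v_i$ is $\frac12(\eta_i+v_i\lambda)(\one_{k\geq i}-V_k/V)$. Hence
\[
|\nabla g|^2\leq n|\nabla_yg|^2\,\big(V+Y+V^2\lambda^2\big),\qquad Y:=\sum_i(1+\eta_i^2).
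\]

Under $\pi$ and given $\eta$, we have $v_i=(1+\eta_i^2)/(2\tau_i)$ with i.i.d.\ $\tau_i\sim\Gamma(\frac{\alpha+1}2,1)$. Jensen's inequality gives $Y/V\leq2\sum_i\tau_i(1+\eta_i^2)/Y$, so that $\pi(Y/V\mid\eta)\leq\alpha+1$. Also $\pi(V^2\lambda^2\mid v,\eta)=s^2+V$. Consequently, for any constant $A$,
\begin{equation}\label{eq:grad}
\pi\big[|\nabla g|^2;\,V\leq2An\big]\leq C_A\,n(n+s^2)\|f-g\|^2.
\end{equation}

\emph{Step 2: localization.} Let $A\geq5\sigma^2$ be a large constant. Let $\chi(V)$ equal 1 on $[(1-\kappa)\sigma^2n,An]$, vanish outside $[(1-2\kappa)\sigma^2n,2An]$, and be linear in $\log V$ on the two ramps. The upper ramp lies in $B_+$, and there $|\nabla\chi|\leq C$. The lower ramp lies in $B_-$, and there $|\nabla\chi|\leq C/\kappa$. By Lemma \ref{lem:tails}(b) and (c), for large $n$,
\[
Q|\nabla\chi|^2\leq CA^{-\alpha/2}n^{1-\alpha/2}.
\]
Put $\omega_+=n^{-1/2}/p_n(s)$ and $\omega_-=\omega_+e^{-s^2/(2\sigma^2n)}$. Since $\kappa s^2\leq n$, we have $c_A\omega_-\leq\omega\leq C\omega_+$ on the support of $\chi$. Define
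\[
m=\frac{Q[\chi g]}{Q[\chi]},\qquad X=Q[\chi^2(g-m)^2],\qquad W=\frac{n(n+s^2)}{\omega_-}\|f-g\|^2.
\]
Apply the Poincar\'e inequality for $Q$ to $\chi(g-m)$. We bound the term containing $\nabla g$ by (\ref{eq:grad}). In the term containing $\nabla\chi$ we write $g-m=(g-m_g)+(m_g-m)$ and use Lemma \ref{lem:B} and (\ref{eq:smooth}). This gives
\begin{equation}\label{eq:X}
X\leq C_AW+CA^{-\alpha/2}n^{1-\alpha/2}(m-m_g)^2,
\end{equation}
where $C$ does not depend on $A$.

\emph{Step 3: matching the two means.} Let $O=\{2\sigma^2n\leq V\leq5\sigma^2n\}$. This event occurs if one $v_j$ lies in $[2\sigma^2n,3\sigma^2n]$ and the others sum to less than $2\sigma^2n$. So $Q(O)\geq cn^{1-\alpha/2}$. Since $\chi=1$ on $O$ and $O\subset B_+$,
\[
cn^{1-\alpha/2}(m-m_g)^2\leq2X+2Q[\one_O(g-m_g)^2]\leq2X+CW.
\]
We now fix $A$ large. Together with (\ref{eq:X}), this yields $X+n^{1-\alpha/2}(m-m_g)^2\leq CW$.

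By Lemma \ref{lem:tails}(b) and (\ref{eq:low}), $\pi(B_+\cup B_-)\leq C\omega_+n^{1-\alpha/2}$. Outside $B_+\cup B_-$ we have $\chi=1$. Using Lemma \ref{lem:B} once more, we conclude that
\[
\pi[(g-m)^2]\leq C\omega_+X+Cn^2\cE(g)+C\omega_+n^{1-\alpha/2}(m-m_g)^2\leq C\omega_+W.\qedhere
\]
\end{proof}

\section{The bottleneck}\label{sec:lower}

\begin{lem}\label{lem:linear}
For all $\alpha$, $n$ and $s$ we have $\trel\geq cn^2$.
\end{lem}

\begin{proof}
The conditional law of $y_k$ is symmetric about $(y_{k-1}+y_{k+1})/2$. So, as in \cite{Wil,CLL}, the function $F=\sum_{k\ \mathrm{even}}\sin(\pi k/n)(y_k-\bar y_k)$ satisfies $E_oE_eF=\cos^2(\pi/n)F$. Under $\pi$, the density of $\eta_k$ is $O(|t|^{-2-2\alpha})$ at infinity. Hence $F\in L^q(\pi)$ for some $q=q(\alpha)\in(1,2)$.

The operator $(E_oE_e)^t-\pi$ has norm at most 2 on $L^1$ and at most $r^{t-1/2}$ on $L^2$. Interpolating and letting $t\to\infty$, we get $\cos^2(\pi/n)\leq r^{2-2/q}$.
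\end{proof}

\begin{lem}\label{lem:bottle}
Let $\alpha>2$. There is a constant $A$ such that, for large $n$ and $A\sqrt n\leq s\leq n^{(\alpha+1)/(\alpha+4)}$,
\[
\gamma\geq\frac{c}{(\log n)^4}\cdot\frac{n^{\alpha+3}}{s^{\alpha+4}}\cdot\frac{np(s)}{p_n(s)}.
\]
\end{lem}

\begin{proof}
Put $R=n/s$ and $L=\lfloor(R/\log n)^2\rfloor$. Then $n^{3/(\alpha+4)}\leq R\leq\sqrt n$. In particular $nR^{-\alpha}\leq1$, $L\to\infty$ and $n/L\to\infty$.

For $j=1,\ldots,L$, cut the increments into blocks by separating $\eta_k$ from $\eta_{k+1}$ whenever $k\equiv j\pmod L$. Write $S_I$ for the sum of the increments in an interval $I$. With $\phi(t)=\min\{1,(2-|t|)_+\}$, define
\[
f_j=\prod_{\text{blocks }I}\phi(S_I/R),\qquad f=\frac1L\sum_{j=1}^Lf_j.
\]
The update $E_k$ changes only the $f_j$ with $j\equiv k$. So the averaging gains a factor $L^{-2}$ in each term of $\cE(f)$.

\emph{Step 1: the mass of $\{f=1\}$.} Let $\rho$ be a large constant, and let
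\[
\tilde p(t)=\zeta^{-1}e^{\theta t}p(t)\one\{|t|\leq R/\rho\}
\]
be the tilted probability density with mean $s/n=1/R$. Its variance tends to $\sigma^2$ uniformly for $0\leq\theta\leq C/R$, so $\theta$ exists and is of order $1/R$. By symmetry, $\zeta\geq1-CR^{-\alpha}$, and so $\zeta^n\geq c$. Put
\[
N:=\frac{\zeta^ne^{-\theta s}}{\sqrt n\,p_n(s)}.
\]
We have $\tilde p\leq Cp$, and $\tilde p\to p$. The local limit theorem for triangular arrays gives $\tilde p^{*n}(s)\geq cn^{-1/2}$, which means that $\pi(\max_i|\eta_i|\leq R/\rho)\geq cN$.

Let $|I|\leq L$, and apply (\ref{eq:FN}) with $2<q<\alpha$. If $\rho$ is large, then $|S_I|>R$ has probability at most $n^{-4}$ for i.i.d.\ samples of $\tilde p$. Integrating out one increment outside $I$, we get $\pi(\max_i|\eta_i|\leq R/\rho,\,|S_I|>R)\leq CNn^{-7/2}$. A union bound over $I$ gives $\pi(f=1)\geq cN$.

\emph{Step 2: the Dirichlet form.} Fix $k$ and $j\equiv k$. Let $I\ni k$ and $J\ni k+1$ be the two blocks at this cut. For any block $I'$, let $\zeta_{I'}=\EE[e^{\theta S_{I'}};|S_{I'}|\leq2R]$. Then
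\[
c\leq\zeta_{I'}\leq\zeta^{|I'|}(1+CLR^{-\alpha}),
\]
as one sees by distinguishing whether or not all increments in $I'$ lie in $[-R/\rho,R/\rho]$. So the product of the $\zeta_{I'}$ over $I'\neq I,J$ is at most $C\zeta^n$.

After truncation at $2R$ and tilting, the sum over a full block has density at most $C/\sqrt L$. A sum of $m$ independent variables with densities at most $B$ has density at most $CB/\sqrt m$ \cite{BC}. Hence the tilted total of the blocks other than $I$ and $J$ has density at most $C/\sqrt n$.

Let $\eta'$ be $\eta$ after the update at $k$, and let $\delta$ be the resulting change of $\phi(S_I/R)\phi(S_J/R)$. It vanishes unless $|S_I+S_J|\leq4R$. Undoing the tilt, we obtain
\[
\|f_j-E_kf_j\|^2\leq CN\,\EE\delta^2,
\]
where $\eta$ and $\eta'$ now both have the prior law.

We have $|\delta|\leq\min\{1,2|\eta_k-\eta_k'|/R\}$. The probability that one of $\eta_k,\eta_{k+1},\eta'_k,\eta'_{k+1}$ exceeds $R/2$ in absolute value is at most $CR^{-\alpha}$. If none does, then $\delta\neq0$ forces the remaining increments of $I$, or those of $J$, to have a sum exceeding $R/2$ in absolute value. This event is independent of the updated pair, and by (\ref{eq:FN}) it has probability at most $CLR^{-\alpha}$. So
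\[
\EE\delta^2\leq CR^{-\alpha}+CR^{-2}LR^{-\alpha}\leq CR^{-\alpha},\qquad\text{and}\qquad\cE(f)\leq CNnR^{-\alpha}L^{-2}.
\]

\emph{Step 3: the mass of $\{f=0\}$.} Fix $i$, and require all partial sums of the increments other than $\eta_i$ to lie in $[-A'\sqrt n,A'\sqrt n]$. For a suitable constant $A'$, this has prior probability at least $1/2$. If $A$ is large, then $\eta_i\in[s/2,2s]$, and every interval containing $i$ has sum larger than $2R$. The events are also disjoint for different $i$. Hence $\pi(f=0)\geq cnp(s)/p_n(s)$.

The lemma now follows from $\Var_\pi f\geq\pi(f=0)\pi(f=1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The bound $\trel\geq cn^2$ is Lemma \ref{lem:linear}. Part (1) follows from Lemma \ref{lem:scan} and Corollary \ref{cor:universal}.

Let $\alpha>2$, and recall that $1/\sigma^2=\alpha-2$. If $s^2\leq n$, Lemma \ref{lem:agree} gives $\trel\leq Cn^2$. If $s^2\geq n\log n$, the minimum in $T(n,s)$ is its second term, and Lemma \ref{lem:conflict} gives $\trel\leq CT(n,s)$. In between both lemmas apply, and they give $\trel\leq CT(n,s)\log n$.

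Outside the range of Lemma \ref{lem:bottle} we have $T(n,s)\leq Cn^2$, so Lemma \ref{lem:linear} gives the lower bound. Inside that range, put $\hat s=s/\sqrt n$. Lemmas \ref{lem:bottle} and \ref{lem:tails}(d) give
\[
\gamma\geq\frac{c}{(\log n)^C}\min\Big\{\frac{n^{\alpha+3}}{s^{\alpha+4}},\ n^2\hat s^{-2\alpha-5}e^{\hat s^2/(2\sigma^2)}\Big\}.
\]
If $\hat s\leq\log n$, the power of $\hat s$ is absorbed in the logarithms. Otherwise, for large $n$, the minimum is the first term. Together with Lemmas \ref{lem:scan} and \ref{lem:linear}, this proves the lower bound.
\end{proof}

\section{Sampling from an arbitrary starting point}\label{sec:start}

In this section and the next, $t$ counts half-steps. The state at time $t$ is $Y^t$, its law is $\mu_t$, and $H_t=\Ent f_t$ with $f_t=d\mu_t/d\pi$. Let
\[
D(y):=\min_j\sum_{i\neq j}|\eta_i|.
\]
We first show that the sampler forgets extreme starting points quickly.

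\begin{lem}\label{lem:burn}
From any starting point, $D\leq n^C$ after $Cn^2$ half-steps, with probability at least $0.95$. If $D(Y^0)\leq n^{C_1}$ and $t\leq n^{C_1}$, then $D(Y^t)\leq n^{C_2}u$ with probability at least $1-n^{-10}u^{-\alpha}$ for all $u\geq1$, where $C_2$ depends only on $C_1$ and $\alpha$.
\end{lem}

\begin{proof}
When a pair with sum $h$ is updated, let $\xi$ be the new increment of smaller absolute value. Its density is $2p(\xi)p(h-\xi)/p_2(h)$ on $\{|\xi|\leq|h-\xi|\}$. There $p(h-\xi)\leq Cp(h)\leq Cp_2(h)$, so the density is at most $Cp(\xi)$, whatever the past. The update increases $D$ by at most $2|\xi|$. A union bound now proves the second claim.

The position of the larger new increment is decided by an independent fair coin. Put a token on each increment at time 0, and let the tokens in an updated pair move to that position. At all times, each increment is the sum of the initial values of its tokens plus an error. The absolute values of these errors sum to at most $2\sum|\xi|$, taken over all updates so far.

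The tokens keep their order, and each performs a simple random walk with reflection. The leftmost one reaches position $n$ in expected time $O(n^2)$. From then on all the tokens are together, and so $D\leq2\sum|\xi|$. This proves the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
For the reversible chain of even coordinates, $r^k$ is the $L^2$ norm of $P^k-\pi$. This is at most its $L^\infty$ norm, so $r^{\tmix}\leq1/2$. Hence $\tmix\geq c\,\trel$.

For the upper bound, Lemma \ref{lem:burn} lets us assume that $D(Y^0)\leq n^{C_1}$, at a cost of $0.05$ in total variation. We take $C_1$ large and consider times $2\leq t\leq n^{C_1}$. Every one-site conditional density of $\pi$ is log-Lipschitz in all its arguments. So the Lebesgue density of $\mu_t$ is log-Lipschitz in each coordinate, with constant $C$. It follows that under $\mu_t$, the conditional density of one coordinate given any set of others is at most $C$.

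By Lemma \ref{lem:tails}(a) and the inequality $p(h-u)\geq cp(h)p(u)$, we have $cn^{-C}p\leq p_j\leq Cn^Cp$ for $j\leq n$. Let $i<k<j$. One of $y_k-y_i$ and $y_j-y_k$ is at most $D$ in absolute value. Consequently
\begin{equation}\label{eq:cond}
\pi(y_k\mid y_i,y_j)=\frac{p_{k-i}(y_k-y_i)\,p_{j-k}(y_j-y_k)}{p_{j-i}(y_j-y_i)}\geq(n+D)^{-C}.
\end{equation}
Similarly $\pi(y)\geq(n+D)^{-Cn}$, and so $H_2\leq Cn\log n$.

Bisect $\{0,\ldots,n\}$ repeatedly. For each resulting interval $I$ with an interior point, condition on all coordinates that are not interior to $I$. Let $\varrho_I$ be the ratio of the conditional densities of the midpoint under $\mu_t$ and under $\pi$. Given its midpoint, the two halves of $I$ are independent under $\pi$. So the chain rule and the tensorization of entropy give $H_t\leq\sum_I\mu_t(\log\varrho_I)$.

We use the inequality
\[
\varrho\log\varrho-\varrho+1\leq C(1+\log_+\varrho)(\sqrt\varrho-1)^2.
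\]
By (\ref{eq:cond}), $\varrho_I\leq(n+D)^C$. By Lemma \ref{lem:burn}, for large $C_3$ the events $\{\varrho_I>n^{C_3}\}$ contribute at most $1/100$ in total. The rest of the term for $I$ is at most $C\log n$ times a squared Hellinger distance. That distance is at most twice the mean conditional variance of $\sqrt{f_t}$ in $I$. If $I$ has length $\ell$, Corollary \ref{cor:universal} bounds this variance by $C\ell a_\ell^\alpha\sum_k\|\sqrt{f_t}-E_k\sqrt{f_t}\|^2$, where $k$ ranges over the interior of $I$.

Now sum over the intervals and use Lemma \ref{lem:scan}. For $t\geq3$,
\[
H_t\leq Cna_n^\alpha\log n\;\cE(\sqrt{f_t})+\tfrac1{100}\leq Cna_n^\alpha\log n\;(H_{t-1}-H_t)+\tfrac1{100}.
\]
Hence $H_t\leq1/50$ after $Cna_n^\alpha(\log n)^2$ half-steps. Pinsker's inequality completes the proof.
\end{proof}

\section{A brief look at light tails}\label{sec:light}

Under the hypotheses of Theorem \ref{thm:light}, $U=U_c+U_b$, where $U_c''\geq c$ and $U_b$ and $U_b'$ are bounded. For such potentials, Menz and Otto \cite{MO} proved that i.i.d.\ increments conditioned on their sum satisfy a logarithmic Sobolev inequality, with a constant independent of their number and of the sum. So the levels in an interval of length $\ell$ with fixed ends satisfy one with constant $C\ell^2$. We combine this with the two-scale decomposition of \cite{GOVW}, and with a Fisher information estimate similar to those used for the proximal sampler in \cite{CCSW}.

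\begin{proof}[Proof of Theorem \ref{thm:light}]
Subtract $\bar y$ from $y$, and an affine function from the translated potential. We may then assume that $x=b=0$ and $U(0)=U'(0)=0$, and the constants are unaffected. Write $\pi\propto e^{-\mathcal H}$. The increments are exchangeable, so $\pi(y_k)=0$, and $\pi(y_k^2)\leq Cn$ by \cite{MO}. Each one-site conditional law is symmetric about the midpoint of the two neighbours. Its density, variance and logarithmic Sobolev constant are at most $C$.

Let $X^t$ equal $Y^t$ on the coordinates updated at time $t$, and 0 elsewhere; for $t=0$ use the even coordinates. Then $X^{t+1}=\mathsf AX^t+\xi^{t+1}$, where $\mathsf A$ is the kernel of simple random walk killed at $0$ and $n$. Given the past, the coordinates of $\xi^{t+1}$ are independent and centred, with variance at most $C$. Put $\lambda=\cos(\pi/n)$. The walk survives to time $t$ with probability at most $C\lambda^t$, and its Green function is at most $Cn$. Therefore
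\begin{equation}\label{eq:second}
\mathbf E(X_k^t)^2\leq C(n^2\lambda^{2t}+n).
\end{equation}
Define $t_*$ by $\lambda^{t_*}=n^{-1/2}$, so that $t_*/2=n^2\log n/(2\pi^2)+O(\log n)$.

For the lower bound we follow \cite{Wil}. Start from $y_k=n$ for $0<k<n$. Then $\sum_k\sin(\pi k/n)X_k^t$ has mean at least $cn^2\lambda^t$ and variance at most $Cn^3$. In equilibrium it has mean zero and variance at most $Cn^3$. By Chebyshev's inequality, the distance exceeds $\varepsilon$ at time $t_*-C_\varepsilon n^2$.

For the upper bound, let $t\geq3$, and let $y_J$ be the coordinates that are not updated at time $t$. Then $f_t$ depends only on $y_J$, and
\[
\nabla\log f_t=\pi(\nabla_J\mathcal H\mid y_J)-\mu_{t-1}(\nabla_J\mathcal H\mid y_J).
\]
The map $\nabla_J\mathcal H$ is $C$-Lipschitz. The product measure $\pi(\cdot\mid y_J)$ satisfies Talagrand's transport inequality with constant $C$ \cite{OV}. Hence
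\begin{equation}\label{eq:fisher}
\mu_t|\nabla\log f_t|^2\leq C(H_{t-1}-H_t).
\end{equation}

Let $m$ be a large constant. Choose a set $I$ of $m$ sites updated at time $t$ that cuts $\{0,\ldots,n\}$ into intervals of length comparable to $n/m$. Let $\pi_I$ be the marginal density of $y_I$. Under $\mu_t$, the density of $y_I$ is at most $C^m$. Conditioning on $y_I$ and using (\ref{eq:fisher}), we obtain
\[
H_t\leq C(n/m)^2(H_{t-1}-H_t)+Cm-\mathbf E\log\pi_I(Y_I^t).
\]

Given $z\in\mathbb R^I$, let $d=d(y)$ be the piecewise linear interpolation of $z-y_I$ that vanishes at $0$ and $n$. Then $\pi_I(z)=\pi_I(y_I)\,\pi(e^{\mathcal H(y)-\mathcal H(y+d)}\mid y_I)$. We apply Jensen's inequality and Taylor's formula, and average over $y\sim\pi$. Integration by parts gives $\pi(\nabla\mathcal H\cdot d)=-m$, so
\[
-\log\pi_I(z)\leq-\pi(\log\pi_I)+C_m\,\pi|z-y_I|^2/n\leq C_m(\log n+|z|^2/n).
\]
With (\ref{eq:second}), this gives
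\[
H_t\leq C(n/m)^2(H_{t-1}-H_t)+C_m(n\lambda^{2t}+\log n).
\]

The density of $\mu_2$ is at most $C^n$, and $\mathcal H\leq C|y|^2$, so $H_2\leq Cn^3$. Fix $m$ so large that the last recursion contracts $H_{t-1}$ by a factor of at most $\lambda^8$. Then $H_t\leq C\log n$ at $t=\lceil t_*\rceil$. Finally, (\ref{eq:fisher}) and the logarithmic Sobolev inequality for $\pi$ give $H_t\leq Cn^2(H_{t-1}-H_t)$. So $H_t$ tends to 0 after $Cn^2\log\log n$ further half-steps.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAV} A. Anshu, I. Arad and T. Vidick, Simple proof of the detectability lemma and spectral gap amplification, \emph{Phys. Rev. B} 93 (2016), 205142.

\bibitem{AGL} I. Armend\'ariz, S. Grosskinsky and M. Loulakis, Zero-range condensation at criticality, \emph{Stochastic Process. Appl.} 123 (2013).

\bibitem{ALZ} F. Ascolani, H. Lavenant and G. Zanella, Entropy contraction of the Gibbs sampler under log-concavity, arXiv:2410.00858.

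\bibitem{Bob} S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999).

\bibitem{BC} S. G. Bobkov and G. P. Chistyakov, Bounds on the maximum of the density for sums of independent random variables, \emph{J. Math. Sci.} 199 (2014).

\bibitem{CLL} P. Caputo, C. Labb\'e and H. Lacoin, Spectral gap and cutoff phenomenon for the Gibbs sampler of $\nabla\varphi$ interfaces with convex potential, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022).

\bibitem{CCSW} Y. Chen, S. Chewi, A. Salim and A. Wibisono, Improved analysis for a proximal algorithm for sampling, \emph{Conference on Learning Theory} (2022).

\bibitem{CG} P. Chleboun and S. Grosskinsky, Finite size effects and metastability in zero-range condensation, \emph{J. Stat. Phys.} 140 (2010).

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Comparison techniques for random walk on finite groups, \emph{Ann. Probab.} 21 (1993).

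\bibitem{DS} P. Diaconis and D. Stroock, Geometric bounds for eigenvalues of Markov chains, \emph{Ann. Appl. Probab.} 1 (1991).

\bibitem{GDK} A. Goyal, G. Deligiannidis and N. Kantas, Mixing time bounds for the Gibbs sampler under isoperimetry, arXiv:2506.22258.

\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).

\bibitem{JM} O. Jovanovski and N. Madras, Convergence rates for hierarchical Gibbs samplers, arXiv:1402.4733.

\bibitem{MO} G. Menz and F. Otto, Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential, \emph{Ann. Probab.} 41 (2013).

\bibitem{Nag} S. V. Nagaev, Large deviations of sums of independent random variables, \emph{Ann. Probab.} 7 (1979).

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).

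\bibitem{PR} O. Papaspiliopoulos and G. Roberts, Stability of the Gibbs sampler for Bayesian hierarchical models, \emph{Ann. Statist.} 36 (2008).

\bibitem{Tak} L. Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, 1967.

\bibitem{Wil} D. B. Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, \emph{Ann. Appl. Probab.} 14 (2004).

\bibitem{ZR} G. Zanella and G. Roberts, Multilevel linear models, Gibbs samplers and multigrid decompositions, \emph{Bayesian Anal.} 16 (2021).

\end{thebibliography}

\end{document}
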